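# THE DEGENERATION FORMULA OF GW-INVARIANTS BY A LENGTH COMPUTATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Jun Li's degeneration formula, in cycle form and on his original moduli stacks. Each of these stacks is open in a stack of sections of a smooth morphism, over a base with local equations $t=us^m$. The formula is the virtual pull-back of an identity between ordinary cycles on that base. No logarithmic or orbifold structures are used.

## 0. INTRODUCTION

Let $W\to C$ be a flat projective morphism from a smooth variety to a smooth connected curve, smooth away from a point $0\in C$. Assume that $W_0$ is the reduced union of two smooth varieties $Y_1$ and $Y_2$, meeting transversally along a smooth connected divisor $D$. Let $\Gamma=(g,k,b)$ consist of a genus, a number of marked points, and a degree with respect to a relatively ample line bundle $H$.

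In [Li1], Li constructed the stack $\mathfrak M(\mathfrak W,\Gamma)$ of stable morphisms to expansions of $W$, with central fiber $\mathfrak M(\mathfrak W_0,\Gamma)$, and the stacks $\mathfrak M(\mathfrak Y_i^{\rm rel},\Gamma_i)$ of relative stable morphisms to $(Y_i,D)$. In [Li2] he gave them virtual cycles and proved
$$[\mathfrak M(\mathfrak W_0,\Gamma)]^{\rm virt}=\sum_{\eta\in\bar\Omega}\frac{\mathbf m(\eta)}{|{\rm Eq}(\eta)|}\,\Phi_{\eta*}\Delta^!\big([\mathfrak M(\mathfrak Y_1^{\rm rel},\Gamma_1)]^{\rm virt}\times[\mathfrak M(\mathfrak Y_2^{\rm rel},\Gamma_2)]^{\rm virt}\big).\tag{0.1}$$
The purpose of this paper is to give a simpler proof of (0.1) and of its numerical form.

We explain the notation, abbreviating the four stacks to $M$, $M_0$, $M_1$ and $M_2$. The graph $\Gamma_i$ has a vertex for each connected component of the domain, labeled by its genus and degree. Its legs stand for the ordinary marked points. Its roots stand for the points $q_1,\dots,q_r$ of contact with the divisor, and carry the contact orders $\mu_1,\dots,\mu_r$.

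The set $\Omega$ consists of the isomorphism classes of triples $\eta=(\Gamma_1,\Gamma_2,I)$. Here the two graphs have the same contact orders, $I$ distributes the $k$ legs between them, and joining corresponding roots gives a connected curve of type $\Gamma$. One graph may be empty, in which case its moduli stack is a point. Permutations of the roots act on $\Omega$, with orbit set $\bar\Omega$ and stabilizers ${\rm Eq}(\eta)$. Finally $\mathbf m(\eta)=\mu_1\cdots\mu_r$, the morphism $\Delta$ is the diagonal of $D^r$, and $\Phi_\eta:M_1\times_{D^r}M_2\to M_0$ is gluing.

Our strategy is the following. A morphism from a curve to an expansion of $W$ puts on the curve a sequence of line bundles with sections. Keeping only these gives a morphism $p:M\to\mathfrak B$ to an Artin stack. The pre-deformability condition concerns $\mathfrak B$ alone, so $p$ has the standard obstruction theory of a space of sections. The stack $\mathfrak B$ needs no obstruction theory, since it is a complete intersection with equations
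$$t_l=u_es_e^{m_e}.$$
Here $t_l$ smooths the $l$-th singular divisor of the target, $s_e$ smooths a node lying over that divisor, and $u_e$ is a free invertible variable. Setting $t_l=0$ leaves the equations $s_e^{m_e}=0$, of length $\prod m_e$. This is the factor $\mathbf m(\eta)$. It then remains to apply $p^!$ and to cut the curve at its nodes, as one does for a smooth target.

Degeneration formulas were first obtained in symplectic geometry [LR, IP]. After [Li2], algebraic proofs were given using orbifold structures by Abramovich–Fantechi [AF], and using logarithmic structures by Chen [Che], Kim–Lho–Ruddat [KLR], Ranganathan [Ran] and Gross [Gro]. Several of these works reach more general targets. All of them replace Li's stacks by others, so that a comparison theorem is needed to return to his. The multiplicity is then assembled from several degrees. In [KLR], for instance, it is the product of ${\rm lcm}(\mu_i)$ with a count of logarithmic gluings. In our proof the moduli stacks are unchanged and the multiplicity is a single length.

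The closest earlier work is that of Abramovich–Cadman–Wise [ACW] and Abramovich–Marcus–Wise [AMW]. The idea of working relative to a stack of morphisms to a universal target is theirs. They showed that it recovers Li's virtual cycles, and used it to compare different theories. What we add is an explicit atlas of such a stack, and the deduction of (0.1) from that atlas.

Several other ingredients have precedents. Expansions are described by line bundles with sections in [ACFW, §8] and [MW, §2]. Equations of the form $t=s^m$ go back to Harris–Mumford [HM], and they underlie Li's own virtual computation of $\mathbf m(\eta)$. Decomposing a central fiber on an auxiliary stack and pulling back is the method of [AF] and [ACGS]. Lemma 1.4 is in the spirit of the weighted expansions of [LW] and the quotient construction of [GHH]. The last step of §4.2 is Behrend's argument for cutting edges [Beh].

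Section 1 constructs the atlas and Section 2 the virtual cycles. Section 3 derives the formula from two Lemmas, which are proved in Section 4. These sections take the moduli stacks from [Li1] and use no result of [Li2]. The Appendix checks that our virtual cycles are those of [Li2].

**Conventions.** The ground field is algebraically closed of characteristic zero. Schemes and stacks are locally of finite type, and points are closed points. Chow groups are those of [Kre], with rational coefficients. As in [Li1], we shrink $C$ so that there is an étale function $t:C\to\mathbf A^1$ vanishing only at $0$. Any given point of $C$ can be retained in doing so.

## 1. PRE-DEFORMABLE MORPHISMS AND FACTORIZATIONS

In this section we translate pre-deformable morphisms into line bundles with sections, and find all families of the latter.

### 1.1. The standard models

A *factorization* of a function $t$ on a scheme is a triple $\tau=(L,x,y)$, where $L$ is a line bundle, $x\in\Gamma(L)$, $y\in\Gamma(L^{-1})$ and $xy=t$. Factorizations are classified by the stack $\mathcal A=[\mathbf A^2/\mathbf G_m]$, with weights $1$ and $-1$, and they can be tensored. Where $x$ is invertible, $\tau$ is uniquely isomorphic to $(\mathcal O,1,t)$. Where $y$ is invertible, it is uniquely isomorphic to $(\mathcal O,t,1)$.

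On $W$ the function $t$ has a factorization $\tau_W=(\mathcal O(Y_2),x,y)$ with $Y_2=\{x=0\}$ and $Y_1=\{y=0\}$. The resulting morphism $W\to\mathcal A$ is smooth. Along $D$ this is transversality, and elsewhere it is the smoothness of $t$. We denote its relative tangent bundle by $\Theta$.

A *chain* is a sequence of factorizations $\tau_l=(L_l,x_l,y_l)$ of functions $t_l$, for $0\le l\le n$, such that $y_i$ and $x_j$ have no common zero when $i<j$.

Let $W[n]\to\mathbf A^{n+1}$ be the expanded degeneration of [Li1, §1]. We number its parameters $t_0,\dots,t_n$ and its singular divisors $\mathbf D_0,\dots,\mathbf D_n$. The torus $G[n]=\{\lambda\in\mathbf G_m^{n+1}:\prod\lambda_l=1\}$ acts on it.

**Lemma 1.1.** *A morphism $T\to W[n]$ is the same as a morphism $\bar f:T\to W$, a chain $\tau_0,\dots,\tau_n$ on $T$, and an isomorphism $\tau_0\otimes\dots\otimes\tau_n\cong\bar f^*\tau_W$. In these terms $\mathbf D_l=\{x_l=y_l=0\}$, and $G[n]$ acts by $y_l\mapsto\lambda_ly_l$.*

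*Proof.* Let $U_l$ be the locus where $y_i$ is invertible for all $i<l$ and $x_j$ is invertible for all $j>l$. These loci cover $T$. On $U_l$ the data reduce to $\bar f$, the functions $t_i$ for $i\ne l$, and sections $x_l,y_l$ of $\bar f^*\mathcal O(\pm Y_2)$ satisfying
$$x=t_0\cdots t_{l-1}\,x_l,\qquad y=y_l\,t_{l+1}\cdots t_n.$$
On $U_l\cap U_{l+1}$ we have $x_{l+1}=1/y_l$ and $y_{l+1}=y_lt_{l+1}$. For $W=\mathbf A^2$ these are the charts of $W[n]$ given, with the torus action, in [Li1, Lemma 1.2].

In general, both sides are pulled back from this model near $D$, and both equal $W\times_{\mathbf A^1}\mathbf A^{n+1}$ away from $D$. The local identifications agree on the dense set $t\neq0$, so they glue. ∎

One may equally let $G[n]$ act by $x_l\mapsto\lambda_lx_l$. The two actions are identified by rescaling each $L_l$ by $\lambda_l$, which induces the identity on $\bigotimes L_l$.

The expanded pair $(Y_1[n],D[n])$ is the locus $y_n=0$ in $W[n]$, with the divisor $\mathbf D_n$. Indeed, this locus arises from $Y_1[n-1]\times\mathbf A^1$ by extracting the common factor $x_{n-1}$ from the two equations of $D[n-1]\times0$, that is, by blowing up $D[n-1]\times 0$. For $Y_2$ one exchanges $x$ with $y$ and reverses the order of the chain. This symmetry will be understood throughout.

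### 1.2. Pre-deformable factorizations

Let $X\to S$ be a proper family of nodal curves, not necessarily connected. *Coordinates* at a node are functions $z,w$ on an étale neighborhood which define an étale morphism to ${\rm Spec}\,\mathcal O_S[z,w]/(zw-s)$, for some $s\in\mathcal O_S$. Up to interchanging them, any other coordinates have the form $az,bw$ étale locally, where $a,b$ are units and $ab\in\mathcal O_S^\times$ ([Moc, §3], [Kat, §2]). Hence the following condition is independent of the coordinates.

**Definition 1.2.** *Let $t\in\Gamma(\mathcal O_S)$. A factorization $\tau$ of $t$ on $X$ is pre-deformable if each common zero of $x$ and $y$ is a node of its fiber, near which, étale locally on $X$ and $S$,*
$$\tau\cong(\mathcal O,\,z^m,\,uw^m),\qquad m\ge1,\quad u\in\mathcal O_S^\times.\tag{1.1}$$

Such factorizations are rigid in two ways.

(R1) *They have no nontrivial automorphisms, even étale locally on $X$.* An automorphism is a unit equal to $1$ away from the nodes, and the complement of the nodes is schematically dense.

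(R2) *Given the coordinates, $u$ is unique.* Suppose $hz^m=z^m$ and $hu'w^m=uw^m$. In the completed local ring, $h$ has a unique expansion $a_0+\sum_{i>0}(a_iz^i+b_iw^i)$ with coefficients from the base. The coefficient of $z^m$ in $hz^m$ is $a_0$, and so is that of $w^m$ in $hw^m$. Thus $a_0=1$ and $u'=u$.

Let $F$ be the functor sending an $S$-scheme $T$ to the set of pairs $(t,\tau)$, where $t\in\Gamma(\mathcal O_T)$ and $\tau$ is a pre-deformable factorization of $t$ on $X_T$, up to isomorphism. It is a sheaf by (R1). We construct charts for it.

Take a point $\sigma\in S$ and a pre-deformable factorization $\tau_\sigma$ of $0$ on $X_\sigma$. The zero sets $X^-$ of $y$ and $X^+$ of $x$ are complementary subcurves. They meet in a set $E$ of nodes, with exponents $m_e$.

Replacing $S$ by an étale neighborhood of $\sigma$, choose coordinates $z_ew_e=s_e$ on étale neighborhoods $U_e$ of these nodes. After shrinking, each $\Sigma_e=\{z_e=w_e=0\}$ maps isomorphically onto $\{s_e=0\}$, and the $\Sigma_e$ are disjoint closed subschemes of $X$. We may also assume that over the locus where all $s_e$ vanish, $X^\pm$ extend to subfamilies meeting along $\bigcup\Sigma_e$, with $X^+=\{z_e=0\}$ and $X^-=\{w_e=0\}$ in $U_e$. Put
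$$V=\{\,t=u_es_e^{m_e}\ \text{ for all }e\in E\,\}\subset S\times\mathbf A^1\times\mathbf G_m^E.$$

All $s_e$ vanish at the points of $V_0=\{t=0\}$, so we have closed subsets $X^\pm|_{V_0}$ of $X_V$. Consider the factorizations
$$(\mathcal O,1,t)\ \text{ off }X^+|_{V_0},\qquad(\mathcal O,t,1)\ \text{ off }X^-|_{V_0},\qquad(\mathcal O,z_e^{m_e},u_ew_e^{m_e})\ \text{ on }U_e.$$
Their domains cover $X_V$. At each point of an overlap, apart from the diagonal of $U_e\times_XU_e$, either both sections $x$ or both sections $y$ are invertible. So these factorizations are locally isomorphic, and by (R1) they glue. This defines a morphism $V\to F$ whose image contains $\tau_\sigma$.

**Proposition 1.3.** *The morphism $V\to F$ is an open immersion, and $F$ is an algebraic space.*

*Proof.* The $u_e$ can be recovered from $(t,\tau)$, by (R2) near points where $t=0$ and as $t/s_e^{m_e}$ elsewhere. So $V\to F$ is a monomorphism.

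Let $(t,\tau)\in F(T)$, and suppose that its restriction to a point $a\in T$ lies in $V$. We must show that it lies in $V$ on an étale neighborhood of $a$. If $t(a)\ne0$, take $u_e=t/s_e^{m_e}$.

If $t(a)=0$, take for $u_e$ the unit in (1.1), written in the coordinates $z_e,w_e$. Then $t=u_es_e^{m_e}$, so near $a$ we obtain a morphism to $V$. The factorization it defines is isomorphic to $\tau$ near every point of $X_a$. By (R1) these isomorphisms glue on a neighborhood of $X_a$. By properness, that neighborhood contains the preimage of a neighborhood of $a$.

The points of $F$ with $t\ne0$ lie in the charts attached to $\tau_\sigma=(\mathcal O,1,0)$. Hence the charts form an étale cover of $F$. ∎

### 1.3. The moduli stacks as quotients

We recall what is needed from [Li1, §§3, 4]; see also [ACFW] for the stacks of expansions. The same statements hold for $M_1$ and $M_2$.

The stack $M$ is Deligne–Mumford and proper over $C$. If $M[n]$ is the stack of stable pre-deformable morphisms to the fibers of $W[n]$, then $[M[n]/G[n]]\to M$ is étale. A point of $M_0$ is a stable morphism to the central fiber $W[n]_0$ for some $n$, and isomorphisms may move the target by $G[n]$.

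Call a component of the domain *trivial* if it is a smooth rational curve, with exactly two special points, which covers a fiber of a ruled component of the target. A pre-deformable morphism is stable exactly when it is stable in the ordinary sense and every ruled component of the target receives a non-trivial component.

We now show that one value of $n$ suffices. Define the *weight* of a subcurve of the domain $X$ to be the degree on it of
$$\omega_X(\text{all marked points})\otimes\bar f^*H^{3}.$$
For a stable morphism, a component of positive $H$-degree has positive weight, and so does a contracted component. Any other component covers a fiber of a ruling, and so has at least two special points. Its weight is nonnegative, and is zero only if it is trivial. Hence the part of $X$ in each ruled component of the target has positive weight.

The total weight is $N=2g-2+k+3b$. We may assume $N\geq0$, since otherwise $M$ is empty. When $t_l=0$, let ${\rm wt}_l$ be the weight of the subcurve $\{y_l=0\}$, which is the part of $X$ on the $Y_1$ side of $\mathbf D_l$. It is locally constant on $\{t_l=0\}$.

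Call a point of $M[N]$ *adjusted* if ${\rm wt}_l=l$ whenever $t_l=0$. The adjusted points form an invariant open substack $\tilde M$. Define $\tilde M_i$ in the same way, using $Y_i[N_i]$, where $N_i$ is the total weight for $\Gamma_i$. Note that $N_1+N_2=N$ for every $\eta\in\Omega$.

**Lemma 1.4.** *We have $M=[\tilde M/G[N]]$ and $M_i=[\tilde M_i/G[N_i]]$.*

*Proof.* The morphism $[\tilde M/G[N]]\to M$ is étale, so it suffices to show that it is an equivalence on groupoids of points. Over $t\ne0$ this holds because $G[N]$ acts simply transitively on the nonzero fibers of $\mathbf A^{N+1}\to\mathbf A^1$.

Over $0$, the orbits correspond to the nonempty sets $\{l:t_l=0\}$. If this set has $n+1$ elements, the fiber of $W[N]$ is $W[n]_0$ and the stabilizer is $G[n]$. A stable morphism to $W[n]_0$ satisfies $0\le{\rm wt}_0<\dots<{\rm wt}_n\le N$. It is therefore adjusted over exactly one orbit, that of $\{{\rm wt}_0,\dots,{\rm wt}_n\}$. The relative case is the same. ∎

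## 2. GROMOV–WITTEN INVARIANTS

In this section we construct the base stacks and define the virtual cycles.

### 2.1. The base stacks

Let $\mathbf M$ be the smooth Artin stack of $k$-pointed nodal curves of genus $g$. Let $\tilde{\mathfrak B}$ classify such curves together with a chain $\tau_0,\dots,\tau_N$ of pre-deformable factorizations. It is open in a fiber power of $F$ over $\mathbf M$. By Proposition 1.3, it has a smooth atlas by open subsets of the schemes
$$V=\{\,t_l=u_es_e^{m_e}\ \text{ for }0\le l\le N,\ e\in E_l\,\}\subset S\times\mathbf A^{N+1}\times\mathbf G_m^E.\tag{2.1}$$
Here $S$ is smooth over $\mathbf M$, and $E$ is the union of the $E_l$. The sets $E_l$ are disjoint, by the definition of a chain.

Nodes can be smoothed independently, so $(s_e):S\to\mathbf A^E$ is smooth. Hence $(u_es_e^{m_e}):S\times\mathbf G_m^E\to\mathbf A^E$ is flat, and so is its base change $V\to\mathbf A^{N+1}$. In particular $V$ is a complete intersection, of pure dimension $\dim S+N+1$.

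Set $\mathfrak B=[\tilde{\mathfrak B}/G[N]]$. It is flat over $\mathbf A^1$ through $t=t_0\cdots t_N$. Let $\mathfrak B_0$ be its fiber over $0$.

Define $\mathfrak B_1=[\tilde{\mathfrak B}_1/G[N_1]]$ similarly, from curves of the type given by $\Gamma_1$ and chains $\tau_0,\dots,\tau_{N_1}$. We take the last member to be
$$\textstyle\big(\mathcal O(\sum\mu_iq_i),\,1,\,0\big),$$
and require the others to be pre-deformable. The stack $\mathfrak B_2$ is symmetric. Both have charts like (2.1), so they are pure-dimensional.

### 2.2. The virtual cycles

The product $\bigotimes\tau_l$ is invariant under the torus. It therefore defines a morphism $\mathcal X\to\mathcal A$ from the universal curve over $\mathfrak B$. Put
$$P=\mathcal X\times_{\mathcal A}W.$$
This is smooth and quasi-projective over $\mathcal X$, so its sections along the fibers of $\mathcal X\to\mathfrak B$ form a stack representable over $\mathfrak B$. We make the same definition over $\mathfrak B_i$, where $P$ depends only on $(Y_i,D)$.

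**Proposition 2.1.** *The stack $M$ is the open substack of stable, adjusted sections of $P$ of the given degree. The same holds for $M_i$.*

*Proof.* By Lemma 1.4 we may work before dividing by the torus. By Lemma 1.1, a section over $\tilde{\mathfrak B}$ is a morphism to the fibers of $W[N]$ whose factorizations satisfy (1.1). Over $\tilde{\mathfrak B}_1$, the prescribed last member says that the morphism lands in $Y_1[N_1]$ and pulls $D[N_1]$ back to $\sum\mu_iq_i$.

Pre-deformability in [Li1] is condition (1.1) imposed after completion at the nodes. Over an Artinian base, it says that the linear equations $x=hz^m$ and $hy=uw^m$ have a unit solution $h$ in the completed local ring. By faithful flatness they then have a solution before completion. That solution is a unit, as one sees on the branch $w=0$ of the closed fiber.

Our stack is thus a full subcategory of Li's with the same Artinian points. The inclusion is a surjective étale monomorphism, hence an isomorphism. ∎

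As a stack of sections of a smooth morphism over a curve, $p:M\to\mathfrak B$ has the perfect obstruction theory
$$(R\pi_*\bar f^*\Theta)^\vee\longrightarrow L_{M/\mathfrak B},$$
adjoint to the differential of the universal section ([BF, §6], [Web]). Here $\pi$ is the projection from the universal curve.

For each $\mathfrak Z\to\mathfrak B$, this gives a virtual pull-back $p^!:A_*\mathfrak Z\to A_*(M\times_{\mathfrak B}\mathfrak Z)$. We use three general properties of virtual pull-backs [Man, Theorems 4.1, 4.3, 4.8].

(V1) They commute with finite push-forward and with flat pull-back.

(V2) They commute with the Gysin maps of regular embeddings.

(V3) One has $(p'\iota)^!=\iota^!p'^!$ if the obstruction theories of $p'$, $p'\iota$ and $\iota$ form a distinguished triangle mapping to the triangle of cotangent complexes.

We tacitly replace each base stack by a quasi-compact open neighborhood of the image of its moduli stack. The stratification hypothesis in [Man] serves to define Gysin maps of vector bundle stacks. These exist here by [Kre], since each such stack either is a vector bundle or lies over a Deligne–Mumford stack.

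**Definition 2.2.** *With $p_i:M_i\to\mathfrak B_i$ the analogous morphisms, set*
$$[M]^{\rm virt}=p^![\mathfrak B],\qquad[M_0]^{\rm virt}=p^![\mathfrak B_0],\qquad[M_i]^{\rm virt}=p_i^![\mathfrak B_i].$$

These are Li's cycles, by Proposition 5.1. For $\xi\ne0$ in $C$, the fiber of $\mathfrak B$ over $t(\xi)$ is $\mathbf M$, and the obstruction theory restricts to the usual one for stable morphisms to $W_\xi$. Since $\mathfrak B\to\mathbf A^1$ is flat, (V2) gives
$$\xi^![M]^{\rm virt}=[\mathfrak M(\mathfrak W_\xi,\Gamma)]^{\rm virt}\quad\text{for all }\xi\in C,\text{ including }0.\tag{2.2}$$

Over $\mathbb C$, the invariant $\Psi^{W_\xi}_\Gamma(\alpha,\beta)$ is the integral over this cycle of the pull-backs of $\alpha\in H^*(W_\xi)^{\times k}$ and $\beta\in H^*(\overline{\mathcal M}_{g,k})$. The relative invariant $\Psi^{Y_i^{\rm rel}}_{\Gamma_i}(\alpha,\beta)\in H_*(D^r)$ is the push-forward of $({\rm ev}^*\alpha\cup\beta)\cap[M_i]^{\rm virt}$ by evaluation at the roots. In the latter we allow any $\beta\in H^*(M_i)$.

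## 3. THE DEGENERATION FORMULA

In this section we state two Lemmas and deduce the formula from them.

Let $\mathfrak S$ be the stack classifying an index $l$, an object of $\mathfrak B$ with $t_l=0$, and sections $q_1,\dots,q_r$ of the relative singular subscheme of the curve. On each fiber these sections must list the common zeros of $x_l$ and $y_l$ without repetition. The number $r$ and the exponents $\mu_i$ at the $q_i$ are locally constant on $\mathfrak S$. Let $\phi:\mathfrak S\to\mathfrak B_0$ be the forgetful morphism.

**Lemma 3.1.** *The morphism $\phi$ is finite, and as cycles*
$$[\mathfrak B_0]=\phi_*\Big(\frac{\mu_1\cdots\mu_r}{r!}\,[\mathfrak S]\Big).$$

**Lemma 3.2.** *We have $M\times_{\mathfrak B}\mathfrak S=\coprod_{\eta\in\Omega}M_1\times_{D^r}M_2$. On the piece indexed by $\eta$, the projection to $M_0$ is $\Phi_\eta$, and*
$$p^![\mathfrak S]=\Delta^!\big([M_1]^{\rm virt}\times[M_2]^{\rm virt}\big).$$

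**Theorem 3.3.** *Formula (0.1) holds in $A_*\mathfrak M(\mathfrak W_0,\Gamma)$.*

*Proof.* Apply $p^!$ to Lemma 3.1. By (V1) and Lemma 3.2,
$$[M_0]^{\rm virt}=\sum_{\eta\in\Omega}\frac{\mathbf m(\eta)}{r!}\,\Phi_{\eta*}\Delta^!\big([M_1]^{\rm virt}\times[M_2]^{\rm virt}\big).$$
Renumbering the roots does not change a term, and the orbit of $\eta$ has $r!/|{\rm Eq}(\eta)|$ elements. ∎

For the numerical form we work over $\mathbb C$. Let $\alpha$ be a $k$-tuple of global sections of the higher direct images of $\mathbb Q_W$ on $C$. Let $\beta\in H^*(\overline{\mathcal M}_{g,k})$, and let $\jmath_i:Y_i\to W_0$ be the inclusions.

Gluing and stabilizing the domains maps $M_1\times M_2$ to $\overline{\mathcal M}_{g,k}$. Write the pull-back of $\beta$ as $\sum_j\beta_{\eta,1,j}\boxtimes\beta_{\eta,2,j}$. When all vertices of $\eta$ are stable, this decomposition may be taken on the moduli of stable curves, as in [Li2].

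**Corollary 3.4.** *For every $\xi\in C$, with the usual signs for odd classes,*
$$\Psi_\Gamma^{W_\xi}(\alpha(\xi),\beta)=\sum_{\eta\in\bar\Omega}\frac{\mathbf m(\eta)}{|{\rm Eq}(\eta)|}\sum_j\Big[\Psi_{\Gamma_1}^{Y_1^{\rm rel}}(\jmath_1^*\alpha(0),\beta_{\eta,1,j})\bullet\Psi_{\Gamma_2}^{Y_2^{\rm rel}}(\jmath_2^*\alpha(0),\beta_{\eta,2,j})\Big]_0.$$
*Here $\bullet$ is the intersection product on $H_*(D^r)$, and $[\ ]_0$ takes the degree of the zero-dimensional part.*

*Proof.* Over a small disc $U\subset C$, the entries of $\alpha$ come from classes on $W|_U$. Cap $[M]^{\rm virt}$ with these classes and with $\beta$, and push forward to $U$. By (2.2), the component of the result in $H_2^{\rm BM}(U)=\mathbb Q$ equals the left side for every $\xi\in U$.

So the left side is constant, and we may take $\xi=0$. The claim then follows from Theorem 3.3 and the projection formula, since $\Delta^!$ commutes with push-forward to $D^r\times D^r$ and induces $\bullet$ there. ∎

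## 4. PROOF OF THE TWO LEMMAS

### 4.1. Proof of Lemma 3.1

Both assertions can be checked on the charts (2.1). Since $V\to\mathbf A^{N+1}$ is flat,
$$[\,t_0\cdots t_N=0\,]=\sum_l\,[\,t_l=0\,].$$

Fix $l$ and let $r=|E_l|$. Define $V'$ like $V$, but omit the variable $t_l$ and the equations indexed by $E_l$. Then
$$\{t_l=0\}=\{\,s_e^{m_e}=0\ \text{ for }e\in E_l\,\}\subset V'.$$
The morphism $S\times\mathbf G_m^E\to\mathbf A^E$ with components $s_e$ for $e\in E_l$, and $u_es_e^{m_e}$ otherwise, is flat. Its base change $V'\to\mathbf A^{E_l}\times\mathbf A^N$ is flat, and hence so is $V'\to\mathbf A^{E_l}$.

The subscheme $\{s_e^{m_e}=0\}$ of $\mathbf A^{E_l}$ is a point of length $\prod m_e$. Pulling back,
$$[\,t_l=0\,]=\Big(\prod_{e\in E_l}m_e\Big)[V'_0],\qquad V_0'=\{\,s_e=0\ \text{ for }e\in E_l\,\}\subset V'.$$

At each point of $\{t_l=0\}$, the common zeros of $x_l$ and $y_l$ are the nodes $e\in E_l$. Near $e$ the relative singular subscheme is $\Sigma_e\cong\{s_e=0\}$. So the part of $\mathfrak S$ with index $l$ pulls back to $r!$ disjoint copies of $V_0'$, one for each ordering of $E_l$. ∎

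### 4.2. Proof of Lemma 3.2

**Cutting the chain.** Consider an object of $\mathfrak S$ of index $l$, before dividing by the torus. Separating the nodes $q_i$ splits the curve into two families $X_1$ and $X_2$. By (1.1),
$$\textstyle\tau_l|_{X_1}=\big(\mathcal O(\sum\mu_iq_i),1,0\big),\qquad\tau_l|_{X_2}=\big(\mathcal O(-\sum\mu_iq_i),0,1\big).$$
The chain condition then forces $\tau_j|_{X_1}=(\mathcal O,1,t_j)$ for $j>l$, and $\tau_j|_{X_2}=(\mathcal O,t_j,1)$ for $j<l$. We are left with the chains $(\tau_0,\dots,\tau_l)$ on $X_1$ and $(\tau_l,\dots,\tau_N)$ on $X_2$. These are of the kinds classified by $\tilde{\mathfrak B}_1$ and $\tilde{\mathfrak B}_2$.

Conversely, take two such chains and glue the curves. Each $\tau_j$ with $j\ne l$ extends uniquely by the formulas just given. To glue $\tau_l$, one chooses at each $q_i$ an isomorphism between the two fibers of $L_l$, or equivalently of $\bigotimes L_j$. Every choice is pre-deformable. Indeed, in local coordinates $z$ on $X_1$ and $w$ on $X_2$, the choice is a unit $u$ on the base, and the result is $(\mathcal O,z^{\mu_i},uw^{\mu_i})$.

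Omitting $\lambda_l$ identifies $G[N]$ with $G[l]\times G[N-l]$. Restriction to $X_1$, together with the morphism $X_1\to\mathcal A$, is equivariant for the action on the sections $y_j$. Restriction to $X_2$ is equivariant for the action on the $x_j$. These two actions were identified in §1.1, so the construction passes to the quotients.

For $\eta\in\Omega$, let $\mathfrak S_\eta\subset\mathfrak S$ be the open and closed substack where $l=N_1$ and the pointed curves and contact orders are as prescribed by $\eta$. We have shown that
$$\mathfrak S_\eta=\mathfrak B_1\times_{(B\mathbf G_m)^r}\mathfrak B_2,\tag{4.1}$$
where $B\mathbf G_m=\{x=y=0\}\subset\mathcal A$. Thus $\mathfrak S_\eta$ is a $\mathbf G_m^r$-torsor over $\mathfrak B_1\times\mathfrak B_2$.

**Cutting the section.** The preimage of $B\mathbf G_m$ in $W$ is $D$. Put $Q=(D\times_{B\mathbf G_m}D)^r$. The diagonal $\Delta$ factors as
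$$D^r\xrightarrow{\ \delta\ }Q\xrightarrow{\ \rho\ }D^r\times D^r,$$
where $\delta$ is a regular embedding and $\rho$ is a $\mathbf G_m^r$-torsor. Hence $\Delta^!=\delta^!\rho^*$ [Ful, Proposition 6.5]. By (4.1),
$$M_{12}:=(M_1\times M_2)\times_{\mathfrak B_1\times\mathfrak B_2}\mathfrak S_\eta=(M_1\times M_2)\times_{D^r\times D^r}Q.$$

A section of $P$ over $X_1\cup X_2$ is a pair of sections which agree at the $q_i$. Inside $M_{12}$, this condition defines
$$M_\eta:=M_{12}\times_QD^r=M_1\times_{D^r}M_2.$$
By the stability criterion of §1.3, a glued morphism is stable exactly when its halves are. It is adjusted exactly when $X_1$ has weight $l$ and both halves are adjusted. The type $\eta$ is locally constant on $M\times_{\mathfrak B}\mathfrak S$. Therefore $M\times_{\mathfrak B}\mathfrak S=\coprod M_\eta$, and the projection to $M_0$ is gluing.

**The virtual cycle.** Let $p_{12}:M_{12}\to\mathfrak S_\eta$ be the base change of $p_1\times p_2$. The normal cone of a product is the product of the normal cones (cf. [BF, Proposition 5.7]). So (V1) gives
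$$p_{12}^![\mathfrak S_\eta]=\rho^*\big([M_1]^{\rm virt}\times[M_2]^{\rm virt}\big).\tag{4.2}$$

Over $\mathfrak S_\eta$, let $\nu:\mathcal X'=\mathcal X_1\sqcup\mathcal X_2\to\mathcal X$ be the gluing map, let $q=\bigsqcup q_i\subset\mathcal X$, and let $q'=q\sqcup q\subset\mathcal X'$. For $Z=\mathcal X,\mathcal X',q,q'$, the stack ${\rm Sec}(Z)$ of sections of $P$ along $Z$ has the obstruction theory
$$\mathbb E_Z=\big(R\pi_*(\bar f^*\Theta|_Z)\big)^\vee\longrightarrow L_{{\rm Sec}(Z)/\mathfrak S_\eta}.$$
Being adjoint to the differential of the universal section, this arrow is natural in $Z$. We form it in the derived $\infty$-category, so that cones are functorial.

For $Z=q$ and $Z=q'$ the arrow is an isomorphism. The morphism ${\rm Sec}(q)\to{\rm Sec}(q')$ is the base change of $\delta$ along the flat morphism $\mathfrak S_\eta\to(B\mathbf G_m)^r$. On $M_\eta$, the exact sequence
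$$0\to\bar f^*\Theta\to\nu_*\nu^*\bar f^*\Theta\to\bar f^*\Theta|_q\to0$$
therefore identifies
$${\rm cone}(\mathbb E_{\mathcal X'}\to\mathbb E_{\mathcal X})\cong{\rm cone}(\mathbb E_{q'}\to\mathbb E_q)=L_\delta|_{M_\eta}.$$
By naturality, the triangle $\mathbb E_{\mathcal X'}\to\mathbb E_{\mathcal X}\to L_\delta|_{M_\eta}$ maps to the triangle of cotangent complexes of $M_\eta\to M_{12}\to\mathfrak S_\eta$, and the third arrow is the canonical one. Now (V3) and (4.2) give
$$p^![\mathfrak S_\eta]=\delta^!p_{12}^![\mathfrak S_\eta]=\Delta^!\big([M_1]^{\rm virt}\times[M_2]^{\rm virt}\big)$$
on $M_\eta$. ∎

## 5. APPENDIX: COMPARISON WITH LI'S VIRTUAL CYCLES

The agreement of the two definitions is due to [ACW] for pairs and to [AMW, §2] in general. With the charts (2.1) their argument is short, so we include it.

We first recall Li's definition. Let $f:X\to W[N]$ be a family in $\tilde M$ over an affine scheme $S$, and let $J$ be an $\mathcal O_S$-module. Consider the site of morphisms $U\to S'$ over $X\to S$, with $U$ étale over $X$ and $S'$ étale over $S$. On it, let $\mathcal H$ be the sheaf of pre-deformable first order deformations of $f|_U$ and of $S'\to\mathbf A^{N+1}$, with coefficients in $J$. It is written $\mathcal Hom(f^*\Omega_{W[N]},J)^\dagger$ in [Li2, §1.2].

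Given an extension of $X/S$ by $J$, the local pre-deformable extensions of $f$ form an $\mathcal H$-torsor. These torsors are Li's obstructions relative to $\mathbf M$. He then adds the deformations of the curve and divides by the Lie algebra of $G[N]$. By [KKP], his cycle is the Behrend–Fantechi class of this theory relative to the smooth stack $\mathbf M\times BG[N]$. For obstruction theories given by torsors, and Li's in particular, see [AMW, §1.3] and [CMW, §4 and Appendix].

**Proposition 5.1.** *The cycles of Definition 2.2 are the virtual moduli cycles of [Li2].*

*Proof.* Let $\mathcal Q$ be the analogous sheaf of deformations of the chain alone. Local extensions of the chain exist, since near a node one can lift $u$ and the coordinates in (1.1) and define $t_l$ by $t_l=us^m$. So $\mathcal Q$-torsors give an obstruction theory for $\tilde{\mathfrak B}\to\mathbf M$.

By (R1) and (R2), a section of $\mathcal Q$ consists of variations $\dot t_l$, and of variations $\dot u_e$ at the nodes, subject to $\dot t_l=s_e^{m_e}\dot u_e$ for $e\in E_l$. Thus, locally on $S$, there is an exact sequence
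$$0\to\mathcal Q\to J^{N+1}\oplus\bigoplus_eJ_e\xrightarrow{\ \dot t_l-s_e^{m_e}\dot u_e\ }\bigoplus_eJ_e\to0.$$
Here $J$ denotes the sheaf $(U\to S')\mapsto J(S')$, and $J_e$ is its restriction to the closed set $\Sigma_e$. These sheaves have no higher direct images on $S$, and $s_e$ is invertible off the image of $\Sigma_e$. Hence the derived direct image of $\mathcal Q$ is
$$[\,J^{N+1}\oplus J^E\to J^E\,],$$
the Jacobian complex of the equations (2.1). The obstruction theory is therefore perfect, of relative virtual dimension $N+1$. Since $\tilde{\mathfrak B}\to\mathbf M$ is a local complete intersection morphism of that dimension, its normal cone fills the obstruction bundle stack. The resulting virtual cycle of $\mathfrak B$ is thus $[\mathfrak B]$.

By Lemma 1.1 and the smoothness of $W\to\mathcal A$, there is an exact sequence
$$0\to\bar f^*\Theta\otimes J\to\mathcal H\to\mathcal Q\to0.$$
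The torsor of local extensions of $f$ maps to that of the chain. Its fiber over a global extension of the chain is the torsor of local extensions of the section of $P$, which is the obstruction of §2.2. Every $\mathcal Q$-torsor lifts to $\mathcal H$, because $H^2(X,\bar f^*\Theta\otimes J)=0$.

The three obstruction theories are therefore compatible in the sense of [AMW, §1.3], and all are equivariant. By (V3), Li's cycle is $p^![\mathfrak B]$.

For $M_i$, Li considers the deformations that also preserve the contact divisor $\sum\mu_jq_j$. This amounts to fixing the prescribed member of the chain, so the same argument applies. For $M_0$, he adjoins the equation $t=0$ to the obstruction theory of $M$. This adjoins the same equation to the Jacobian complex. Since $t$ is not a zero divisor on $\mathfrak B$, the equations still define a complete intersection, and the argument gives $p^![\mathfrak B_0]$. ∎
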